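\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\cG}{{\cal G}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf On Black Hole Instability at and below the Critical Point}

\vspace{25pt}

\underline{ABSTRACT}
\end{center}

We study AdS black holes in $n$-dimensional gravities extended by Ricci tensor and scalar squared terms. The mass of the extra spin-2 field is taken either at the critical point $M^2=0$ or in the window $-\frac14(n-1)^2\le M^2<0$, where the AdS vacuum has no exponentially growing mode. We prove that, throughout the window, Schwarzschild-Tangherlini AdS black holes of every size in $n\ge4$ are unstable. The vector harmonic $\ell$ carries a tachyon if and only if $M^2r_+^2+(\ell-1)(\ell+n-2)<0$. This tachyon is unique, and we bound its growth rate on both sides. The singly rotating Kerr-AdS black holes in $n\ge5$ are also unstable in the whole window, for every spin. At the critical point we construct exact log modes on all these backgrounds, which are regular on the future horizon and grow linearly in time. The truncation of the extra modes is therefore forced by the linearized dynamics.

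\vspace{20pt}

The first test of a black hole solution is whether small perturbations of it grow. In Einstein gravity this question goes back to \cite{rw}, and it was taken up in higher dimensions and with a cosmological constant in \cite{gibhar,ki}. When curvature squared terms are added, the spectrum acquires a ghost-like spin-2 field of mass $M$ \cite{stelle}, and the test has to be repeated for this field. In an AdS background one can tune the couplings to the critical point $M^2=0$, where log modes take its place \cite{lp,dllpst,bhrt}.

Black hole stability in these theories was examined by Liu, L\"u and Luo \cite{lll}. They assumed $M^2\ge0$ and found no tachyon among the tensor harmonics on the static black holes. At the critical point they showed that the energy is indefinite once log modes are admitted (see also \cite{porrati}), and inferred that these modes must be truncated. They did not exhibit a growing solution, and did not expect log modes on a black hole to be obtainable analytically. It was later found numerically that for $M^2>0$ small black holes have a spherically symmetric instability of Gregory-Laflamme type \cite{gl,myung}. The recent four-dimensional study \cite{grr} maps out its threshold, finds large black holes to be free of it, and detects no growing odd-parity mode in the parameter ranges examined. Meanwhile it was observed in \cite{lpp,cls} that the vacuum does not need $M^2\ge0$. For unit AdS radius its frequencies stay real in the window
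\begin{equation}
-\tfrac14(n-1)^2\le M^2<0\,,\label{window}
\end{equation}
and the massive modes there were accordingly regarded as classically stable, although non-unitary. Four-dimensional conformal gravity, with $M^2=-2$, lies inside this window.

In this paper we show that black holes behave differently from the vacuum. Every static spherical black hole has an exponentially growing mode for every $M^2$ in (\ref{window}), and we determine all its tachyons of vector type. We then establish the instability for all singly rotating black holes in $n\ge5$. For the critical point itself we give log modes in closed form on both families, and they grow without bound. The equations are separated with the ansatz devised for vector fields in \cite{lunin,fkks}, which was applied to the Proca field on Schwarzschild-AdS in \cite{fhlc} and to massless gravitational vector modes in \cite{lunin2}. The coupled massive spin-2 equations on static (A)dS black holes can be found in \cite{rs}, and those on the Ricci-flat Kerr metric were recently separated in \cite{ds}. Our contribution is the solution of the resulting boundary value problems, and the log modes.

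Let us begin with the action
\begin{equation}
I=\frac1{2\kappa^2}\int d^nx\sqrt{-g}\,\big[R-(n-2)\Lambda_0+\alpha R^2+\beta R^{\mu\nu}R_{\mu\nu}\big]\,,
\end{equation}
with $n\ge4$ and $\beta\ne0$. We write $d=n-2$ and $N=n-1$, and expand about an Einstein solution $R_{\mu\nu}=\Lambda g_{\mu\nu}$ in units where $\Lambda=-N$. Let $\cG^L_{\mu\nu}(h)=R^L_{\mu\nu}-\frac12R^Lg_{\mu\nu}-\Lambda h_{\mu\nu}$ be the linearized Einstein tensor. For perturbations with $R^L=0$, the linearized field equation obtained in \cite{lll} reads
\begin{equation}
(\Delta-2\Lambda+M^2)\,\cG^L_{\mu\nu}(h)=0\,,\qquad M^2=-\frac{1+2\Lambda(n\alpha+\beta)}{\beta}\,,\label{fourth}
\end{equation}
where $\Delta$ is the Lichnerowicz operator. All the perturbations below have $R^L=0$ by symmetry, so we need no relation between $\alpha$ and $\beta$. The tensor $\cG^L(h)$ is then transverse and traceless, and on such tensors $\Delta-2\Lambda=2\cG^L$. For $M^2\neq0$, it follows that $h$ is the sum of a solution of the linearized Einstein equation and a massive mode, obeying
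\begin{equation}
2\,\cG^L_{\mu\nu}(h)+M^2h_{\mu\nu}=0\,.\label{massive}
\end{equation}
A non-zero massive mode is never pure gauge, since $\cG^L$ is gauge invariant.

Our backgrounds are warped products $g_{ab}dx^adx^b+w^2d\Omega_p^2$. Let $V_i$ be a divergence-free vector harmonic on the sphere, with
\begin{equation}
-2D^jD_{(i}V_{j)}=\sigma V_i\,,\qquad \sigma=(\ell-1)(\ell+p)\,,\qquad \ell=1,2,\dots\,.
\end{equation}
The perturbations of vector type are
\begin{equation}
h_{ab}=0\,,\qquad h_{ai}=w^2A_aV_i\,,\qquad h_{ij}=2w^2\chi\,D_{(i}V_{j)}\,.\label{vector}
\end{equation}
For $\sigma=0$, $V$ is a Killing vector and $\chi$ drops out. The tensor $2\cG^L(h)$ is again of the form (\ref{vector}), with \cite{kis}
\begin{equation}
A_b\to-J(A)_b+\frac{\sigma}{w^2}(A_b-\partial_b\chi)\,,\qquad
\chi\to w^{-p}\nabla^a\big(w^p(A_a-\partial_a\chi)\big)\,,\label{reduce}
\end{equation}
where $J(A)_b=w^{-p-2}\nabla^a(w^{p+2}F_{ab})$ and $F=dA$. Thus (\ref{massive}) is the Proca equation for a space whose sphere has two more dimensions. Its divergence gives
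\begin{equation}
\nabla^a(w^{p+2}A_a)=\sigma w^p\chi\,.\label{lorenz}
\end{equation}

We first consider the Schwarzschild-Tangherlini AdS black hole, for which $w=r$, $p=d$ and
\begin{equation}
ds^2=-fdt^2+\frac{dr^2}f+r^2d\Omega_d^2\,,\qquad f=r^2+u\,,\qquad u=1-\frac{2m}{r^{d-1}}\,.
\end{equation}
Both $f$ and $u$ increase strictly with $r$, and $u=-r_+^2$ at the horizon $r_+$. As in \cite{lll}, a tachyon is a mode with negative $\omega^2$, so that its time dependence is $e^{st}$ with $s>0$. Set
\begin{equation}
T=A_t\,,\qquad Q=rfA_r\,,\qquad G=rF_{rt}\,,
\end{equation}
and let a dot denote $r\,d/dr$. The definition of $G$, the condition (\ref{lorenz}), and the $t$ and $r$ components of (\ref{massive}) become
\begin{equation}
\begin{aligned}
\dot T&=G+\frac sfQ\,,&\dot Q&=-NQ+\frac{sr^2}fT+\sigma\chi\,,\\
\dot G&=-NG+\frac{M^2r^2T+\sigma(T-s\chi)}f\,,\quad&
\sigma f\dot\chi&=(M^2r^2+\sigma)Q-sr^2G\,.
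\end{aligned}\label{four}
\end{equation}
These imply the remaining component of (\ref{massive}). We require regularity on the future horizon, so that $T,Q,G,\chi$ are $O(e^{sr_*})$ there, with $dr_*=dr/f$. At infinity we require them to have the normalizable fall-off
\begin{equation}
O(r^{-E_0})\,,\qquad E_0=\tfrac12N+\delta\,,\qquad\delta=\sqrt{\tfrac14N^2+M^2}\,.\label{falloff}
\end{equation}
The functions may be taken to be real. For $M^2>0$ the usual positivity argument excludes a tachyon, because
\begin{equation}
\begin{aligned}
r\frac d{dr}\Big[r^N\Big(GT+\frac{\sigma\chi(f\dot\chi-Q)}{r^2}\Big)\Big]
=r^N\Big[&G^2+\frac\sigma f\Big((T-s\chi)^2+\frac{(f\dot\chi-Q)^2}{r^2}\Big)\\
&+M^2\Big(\frac{r^2T^2+Q^2}f+\sigma\chi^2\Big)\Big]\,,
\end{aligned}
\end{equation}
and the bracket on the left vanishes at both ends.

We now turn to the window, and put $\ep=-M^2$, with $0<\ep\le\frac14N^2$. The system (\ref{four}) is decoupled by the ansatz
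\begin{equation}
T=s\chi+qQ\,,\qquad G=q(\sigma\chi-NQ)\,,\qquad\text{where}\qquad\sigma q^2+Nsq=\ep\,.\label{ansatz}
\end{equation}
Indeed, substitution shows that all four equations hold when
\begin{equation}
f\dot\chi=Q-qr^2T\,,\qquad\dot Q=-NQ+\frac{sr^2}fT+\sigma\chi\,.\label{two}
\end{equation}
No solution is lost in this way. For $\sigma>0$ there is one positive and one negative root $q$. The two corresponding planes (\ref{ansatz}) in the space of $(T,Q,G,\chi)$ are complementary and independent of $r$. Every solution is therefore a sum of one from each plane, and each part obeys the boundary conditions separately. For $\sigma=0$ there is only the root $q=\ep/(Ns)$. The second relation in (\ref{ansatz}) is then the last equation of (\ref{four}), and the first serves as the definition of $\chi$.

Eliminating $\chi$, we have
\begin{equation}
\dot T=(\gamma-\tfrac12N)T+\Big(\frac sf-\frac\ep s\Big)Q\,,\qquad
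\dot Q=-(\gamma+\tfrac12N)Q+\Big(\frac{sr^2}f+\frac\sigma s\Big)T\,,\label{TQ}
\end{equation}
where $\gamma=\frac12N+\sigma q/s=\pm\sqrt{\frac14N^2+\sigma\ep/s^2}$ has the sign of $q$. The horizon and infinity are regular singular points. At the horizon the exponents are $\pm s/f'(r_+)$. The regular solution is the one with the upper sign, and it has $Q/T\to r_+$. At infinity the solutions behave as $r^{-N/2\pm\delta}$, with a logarithm in the second solution if $\delta=0$. The normalizable one has
\begin{equation}
\frac QT\to\tau\equiv\frac{s(\gamma+\delta)}\ep\,,\qquad \ep\tau^2-2s\delta\tau=s^2+\sigma\,.\label{tau}
\end{equation}
Since $|\gamma|>\delta$, the sign of $\tau$ is that of $q$. Writing $\eta=Q/T=\tau+sz$, we obtain the Riccati equation
\begin{equation}
\dot z=\ep z^2+2\delta z-\frac{u+\eta^2}f\,.\label{riccati}
\end{equation}
For the normalizable solution, $z=(1+\tau^2)/\big((2+2\delta)r^2\big)+O(r^{-3})$, which is positive at large $r$.

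Suppose that a tachyon exists. We show first that $T$ has no zero outside the horizon. Follow $z$ inwards from infinity for as long as it is finite. In the region $u>0$ it stays positive, since (\ref{riccati}) gives $\dot z<0$ at $z=0$. In the region $u\le0$ we compare it with
\begin{equation}
z_*=-\frac1\ep\Big(\frac{\dot\zeta}\zeta+\delta\Big)\,,\qquad\zeta=\frac f{r^2}\,.
\end{equation}
There we have $\dot\zeta=(\dot u-2u)/r^2>0$, so that $z_*<0$. Using $r^2\ddot\zeta=4-N^2(1-u)$, we also find
\begin{equation}
\ep\Big(\dot z_*-\ep z_*^2-2\delta z_*+\frac uf\Big)=\delta^2+\frac{N^2-4-(N^2-\ep)u}f>0\,.
\end{equation}
At a point of contact we would have $\dot z<\dot z_*$, so $z$ stays above $z_*$ as $r$ decreases. Hence, if $r_1>r_+$ is the outermost zero of $T$, then $Q/T\to+\infty$ as $r$ decreases to $r_1$. By the first equation of (\ref{TQ}), this needs $s/f\ge\ep/s$ at $r_1$, and hence $s/f>\ep/s$ on $(r_+,r_1)$. But then
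\begin{equation}
r\frac d{dr}\big(r^NTQ\big)=r^N\Big[\Big(\frac sf-\frac\ep s\Big)Q^2+\Big(\frac{sr^2}f+\frac\sigma s\Big)T^2\Big]
\end{equation}
is positive on an interval at both ends of which $TQ$ vanishes. This is impossible, and so $\eta$ is finite everywhere.

The negative root $q$ is now excluded. It would require $\eta$ to pass from $r_+>0$ to $\tau<0$, whereas (\ref{TQ}) gives $\dot\eta>0$ wherever $\eta=0$. For the positive root, we write (\ref{riccati}) as
\begin{equation}
\dot z=Pz-\frac{u+\tau^2}f\,,\qquad P=\ep z+2\delta-\frac{s(\eta+\tau)}f\,.
\end{equation}
The integrating factor ${\cal I}=\exp(-\int P\,dr/r)$ tends to zero at the horizon and is bounded at infinity. Thus ${\cal I}z$ vanishes at both ends. Its derivative has the sign of the strictly decreasing function $-(u+\tau^2)$, and so it must be first positive and then negative. It follows that $z>0$ everywhere and that $\tau<r_+$. In view of (\ref{tau}), the latter condition is
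\begin{equation}
s^2+2s\delta r_+<\ep r_+^2-\sigma\,.\label{upper}
\end{equation}
In particular, a tachyon requires $\sigma<\ep r_+^2$.

There cannot be two tachyons. Suppose that $s_1<s_2$ both occur. Since $\ep\tau=s\delta+\sqrt{\frac14N^2s^2+\sigma\ep}$, we have $\tau_1<\tau_2$. The difference $z_{12}=z_1-z_2$ satisfies
\begin{equation}
\dot z_{12}=\Big[\ep(z_1+z_2)+2\delta-\frac{s_1(\eta_1+\eta_2)}f\Big]z_{12}
+\frac{\eta_1+\eta_2}f\Big[\tau_2-\tau_1+(s_2-s_1)z_2\Big]\,.
\end{equation}
The last term is positive, while the product of $z_{12}$ with its integrating factor again vanishes at both ends. This is a contradiction. For a given $s$ the regular solution of (\ref{TQ}) is unique up to scale.

Conversely, we show in appendix A that whenever $\sigma<\ep r_+^2$ there is a tachyon with $0<q<1/r_+$. By (\ref{ansatz}), it has $Nsr_+>\ep r_+^2-\sigma$. We have thus proved the following. {\it For $n\ge4$, any $r_+>0$ and any $M^2$ in the window (\ref{window}), a vector harmonic carries a massive tachyon if and only if
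\begin{equation}
M^2r_+^2+\sigma<0\,,\qquad\sigma=(\ell-1)(\ell+n-2)\,.\label{criterion}
\end{equation}
It then carries exactly one, whose growth rate satisfies}
\begin{equation}
\frac{|M^2|r_+^2-\sigma}{Nr_+}<s<\frac{|M^2|r_+^2-\sigma}{\delta r_++\sqrt{\frac14N^2r_+^2-\sigma}}\,.\label{bounds}
\end{equation}
The upper bound is (\ref{upper}) solved for $s$.

The condition (\ref{criterion}) always holds for $\ell=1$, and so all these black holes are unstable. Larger black holes have more unstable multipoles, in contrast to the Gregory-Laflamme mode, which affects only small ones. For $\ell=1$ the two bounds differ by a factor of at most two, and their ratio tends to one as $M^2\to0$. The mode describes a black hole that spins itself up. This is the counterpart of momentum relaxation on the black branes of holographic massive gravity, whose rate is proportional to the squared graviton mass \cite{vegh,davison}, here with the opposite sign. Note that the mass and entropy are those of Einstein gravity multiplied by $-\beta M^2$ \cite{lll}. For $\beta>0$, the instability therefore affects black holes for which both are positive.

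In four-dimensional conformal gravity the linearized equation is (\ref{fourth}) with $M^2=-2$, and we have $E_0=2$. Every Schwarzschild-AdS black hole then has a dipole tachyon with
\begin{equation}
\tfrac23r_+<s<r_+\,.
\end{equation}
It changes neither the boundary metric nor its first normal derivative. It is therefore not removed by the Lorentzian version of the Neumann condition of \cite{maldacena}.

We next consider rotation. The Kerr-AdS metric with one rotation parameter $0<a<1$ in $n\ge5$ can be written as \cite{hht}
\begin{equation}
ds^2=-\frac{\Delta_r}{\rho^2}(e^0)^2+\frac{\Delta_y}{\rho^2}(e^1)^2+\rho^2\Big(\frac{dr^2}{\Delta_r}+\frac{dy^2}{\Delta_y}\Big)+\frac{r^2y^2}{a^2}d\Omega_{d-2}^2\,,\label{kerr}
\end{equation}
where $y=a\cos\theta\in[0,a]$, $\rho^2=r^2+y^2$ and
\begin{equation}
\begin{aligned}
e^0&=dt-\frac{a^2-y^2}{a(1-a^2)}d\phi\,,&e^1&=dt-\frac{r^2+a^2}{a(1-a^2)}d\phi\,,\\
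\Delta_r&=(r^2+a^2)(r^2+1)-2mr^{3-d}\,,\quad&\Delta_y&=(a^2-y^2)(1-y^2)\,.
\end{aligned}
\end{equation}
The horizon $r_+>0$ is a simple zero of $\Delta_r$, because $r^{d-3}\Delta_r$ has a positive derivative. We take $V$ to be a Killing vector of $S^{d-2}$. Then $\sigma=0$ and $w^{p+2}\propto(ry)^d$, and (\ref{massive}) becomes $J(A)=-\ep A$. Let
\begin{equation}
A=e^{st}\Big[S\Big(\frac X{\Delta_r}dr+\frac H{\rho^2}e^0\Big)+\chi\Big(\frac Y{\Delta_y}dy-\frac U{\rho^2}e^1\Big)\Big]\,,\label{rotansatz}
\end{equation}
where $\chi,X,H$ depend on $r$ and $S,Y,U$ depend on $y$. With $K_r=s(r^2+a^2)$, $K_y=s(a^2-y^2)$ and constants $q$ and $C$, we impose
\begin{align}
H&=K_r\chi+qrX\,,&\Delta_r\chi'&=X-qrH\,,&r^{-d}(r^dX)'&=\frac{K_rH}{\Delta_r}+C\chi\,,\label{radial}\\
U&=K_yS+qyY\,,&\Delta_yS'&=Y+qyU\,,&y^{-d}(y^dY)'&=-\frac{K_yU}{\Delta_y}-CS\,.\label{angular}
\end{align}
We verify in appendix B that these equations imply
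\begin{equation}
J(A)=-(Cq^2+Nsq)\,A\,.\label{Jid}
\end{equation}
We must therefore have $Cq^2+N\lambda=\ep$, where $\lambda=sq$. For $a=0$ and $C=\sigma$, the system (\ref{radial}) is the static system (\ref{two}), with $X=rQ$ and $H=r^2T$.

Putting $S=(1-y^2)^{-\lambda/2}\hat S$ and $\varpi=y^d(1-y^2)^{-\lambda}$, we find that (\ref{angular}) is equivalent to
\begin{equation}
-\frac1\varpi\Big(\frac{\varpi\Delta_y\hat S'}{1+q^2y^2}\Big)'-s^2\,\frac{a^2-y^2}{1-y^2}\,\hat S=C\hat S\,,\qquad
Y=\frac{(1-y^2)^{-\lambda/2}\Delta_y\hat S'}{1+q^2y^2}\,.
\end{equation}
In terms of $\theta$, this is the eigenvalue problem for a smooth self-adjoint elliptic operator on $S^{d+2}$, restricted to functions invariant under $SO(2)\times SO(d+1)$. Its ground state is a smooth function of $y^2$, and its lowest eigenvalue $C_0(\lambda,q)$ is continuous in the parameters. The potential lies between $-a^2s^2$ and $0$, so the Rayleigh quotient gives
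\begin{equation}
-a^2\lambda^2\le q^2C_0\le0\,.\label{C0}
\end{equation}
For the ground state, $Y/(y\Delta_y)$ and $U/(a^2-y^2)$ are smooth functions of $y^2$, and hence the perturbation is regular on both axes. In ingoing coordinates, $e^1$ and $e^0+\rho^2dr/\Delta_r$ are regular. The mode is therefore smooth on the future horizon if we choose the solution of (\ref{radial}) with exponent $+K_r/\Delta_r'$ at $r_+$, which has $X/H\to1$. It is normalizable if $\chi$ and $X/r$ are $O(r^{-E_0})$, for then $A_t,A_\phi,A_y=O(r^{-E_0})$ and $A_r=O(r^{-E_0-3})$.

Let $\lambda_0=\ep/N$, and let $\lambda_1$ be the smaller root of $a^2\lambda^2-N\lambda+\ep=0$. This polynomial is positive at $\lambda_0$ and negative at $\frac12N-\delta$, so $\lambda_0<\lambda_1<E_0$. By (\ref{C0}), the function $q^2C_0+N\lambda-\ep$ is non-positive at $\lambda=\lambda_0$ and non-negative at $\lambda=\lambda_1$. In appendix A we construct a continuous function $\Theta(\lambda,q)$ whose zeros give regular and normalizable solutions of (\ref{radial}), with $C=(\ep-N\lambda)/q^2$. For all $\lambda\in[\lambda_0,\lambda_1]$, it is positive at $q=1/r_+$ and negative at some small $q_0>0$. We can now apply the Poincar\'e-Miranda theorem \cite{miranda}. It states that two continuous functions on a rectangle have a common zero if one is $\le0$ on the left side and $\ge0$ on the right, and the other is $\le0$ on the bottom and $\ge0$ on the top. At this zero $C=C_0$, $\lambda\ge\lambda_0$ and $q<1/r_+$. {\it Thus every black hole (\ref{kerr}), for every $M^2$ in the window (\ref{window}), has a regular and normalizable mode that grows as $e^{st}$, with}
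\begin{equation}
s>\frac{|M^2|\,r_+}{n-1}\,.\label{rotrate}
\end{equation}
The mode is independent of $\phi$, and so its growth is not due to superradiance.

We come finally to the critical point. For $\sigma=0$, it follows from (\ref{reduce}) that a perturbation (\ref{vector}) with potential $B$ solves (\ref{fourth}) at $M^2=0$ when $J(J(B))=0$. Such a solution can be generated from the identity (\ref{Jid}). We set $C=0$ and $q=1/r_+$, and solve (\ref{radial}) and (\ref{angular}) with $s$-independent data at interior points, so that the solution is analytic in $s$. We may arrange that
\begin{equation}
\begin{aligned}
X&=r^{-d}\Big(1+\frac s{r_+}\int\frac{r(r^2+a^2)}{\Delta_r}dr\Big)+O(s^2)\,,\quad&\chi&=\chi_0+O(s)\,,\\
S&=1-\frac s{2r_+}\log(1-y^2)+O(s^2)\,,&Y&=O(s^2)\,,
\end{aligned}
\end{equation}
where
\begin{equation}
\chi_0=\int_{r_+}^r\frac{1-r^2/r_+^2}{r^d\Delta_r}\,dr\,.
\end{equation}
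Using $\rho^2dt=(r^2+a^2)e^0-(a^2-y^2)e^1$, we find that (\ref{rotansatz}) becomes $A=A^{(0)}+sB+O(s^2)$, with
\begin{equation}
\begin{gathered}
A^{(0)}=\frac1{r^d}\Big(\frac{dr}{\Delta_r}+\frac{r\,e^0}{r_+\rho^2}\Big)\,,\qquad B=\Phi\,A^{(0)}+\chi_0\,dt\,,\\
\Phi=t+\frac1{r_+}\int\frac{r(r^2+a^2)}{\Delta_r}dr-\frac1{2r_+}\log(1-y^2)\,.
\end{gathered}\label{logmode}
\end{equation}
The first two orders of (\ref{Jid}) then give the exact relations
\begin{equation}
J(A^{(0)})=0\,,\qquad J(B)=-\frac N{r_+}A^{(0)}\,.\label{logeq}
\end{equation}
The same formulae hold for the static black holes in all $n\ge4$, with $a=y=0$, $e^0=dt$, $\Delta_r=r^2f$ and $V$ a Killing vector of $S^d$. In that case (\ref{logeq}) can be read off directly from $r^{d+2}(dB)_{rt}=-N\Phi/r_+$.

The solution $B$ is smooth on the future horizon. To see this, let $v=t+r_*$ with $dr_*=(r^2+a^2)dr/\Delta_r$. Then $\Phi-v$ and $A^{(0)}$ are smooth at $r_+$, and $\chi_0$ vanishes there. At infinity $\chi_0$ tends to a constant. We remove this by subtracting the pure gauge term $\chi_0(\infty)\,d(t+\varrho)$, where $\varrho(r)$ equals $r_*$ near the horizon and vanishes at large $r$. The components $B_t$ and $B_\phi$ are then $O(r^{-N}\log r)$, which is the fall-off of a log mode. Since $\partial_tB=A^{(0)}$ and $dA^{(0)}\ne0$, the gauge-invariant field strength $dB$ grows linearly, both in $t$ outside the black hole and in $v$ along the horizon.

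{\it Thus in critical gravity every Schwarzschild-Tangherlini AdS black hole in $n\ge4$, and every singly rotating Kerr-AdS black hole in $n\ge5$, has an exact log mode (\ref{logmode}) that is regular on the future horizon and grows linearly in time.} The log modes of the vacuum also contain a term linear in $t$ \cite{bhrt}. On a black hole such a term is harmless when it multiplies a damped quasinormal mode. Here it multiplies the stationary Einstein perturbation $A^{(0)}$, which adds angular momentum along $V$, and so it is not damped.

To conclude, we have shown that the static and singly rotating AdS black holes of extended gravity are linearly unstable in the whole range $-\frac14(n-1)^2\le M^2\le0$, unless the extra spin-2 modes are excluded. Below the critical point the growth is exponential. For static black holes the vector-type tachyons are given exactly by (\ref{criterion}), with rates obeying (\ref{bounds}). At the critical point the growth is linear and the solution is explicit. In both cases the growing modes fall off more slowly than the massless graviton, so the boundary conditions proposed in \cite{lp,lpp} do remove them. These conditions were introduced in order to eliminate ghosts, and we see that black holes need them already at the linearized classical level. We have not classified the modes of scalar type, or the growing modes with complex $s$, and our argument for rotating black holes needs a transverse sphere. It would be interesting to treat the four-dimensional Kerr-AdS metric, for which an AdS version of the separation in \cite{ds} would be a natural starting point.

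\appendix

\section{Existence of the radial solutions}

We consider (\ref{radial}) with $0\le a<1$, $0<q\le1/r_+$, $s=\lambda/q$ and $C=(\ep-N\lambda)/q^2$. The parameter $\lambda$ ranges over a compact subinterval of $(0,E_0)$. For a real solution, define a continuous angle $\vartheta(r)$ and a function $\Pi$ by
\begin{equation}
\Big(\chi,\ \frac{q^2X}r\Big)\propto(\cos\vartheta,\ \sin\vartheta)\,,\qquad\Pi=\lambda+\tan\vartheta\,.
\end{equation}
Then (\ref{radial}) gives
\begin{equation}
\dot\Pi=\ep-N\Pi+\frac{(r^2\Pi+\lambda a^2)^2-r^2(\Pi-\lambda)^2/q^2}{\Delta_r}\,.\label{Pi}
\end{equation}
The solution regular on the horizon has $K_r\chi/X\to1-qr_+$. We call its angle $\vartheta_H$, with $\vartheta_H(r_+)\in(0,\frac\pi2]$. The normalizable solution has $\Pi\to E_0$. We call its angle $\vartheta_\infty$, with limit $\arctan(E_0-\lambda)\in(0,\frac\pi2)$. Each is the Frobenius solution with the larger exponent at a regular singular point, and so depends continuously on $(\lambda,q)$. Define $\Theta=\vartheta_H-\vartheta_\infty$, evaluated at some fixed $r>r_+$. Both angles obey the same first-order equation, so the sign of $\Theta$ does not depend on this radius. If $\Theta=0$, the two solutions are proportional.

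Suppose first that $q=1/r_+$. The equation
\begin{equation}
\Delta_r\chi'+qrK_r\chi=(1-q^2r^2)X
\end{equation}
has an integrating factor that vanishes at $r_+$. If we normalize the regular solution so that $X>0$ near the horizon, it follows that $\chi<0$ just outside it, and hence $\vartheta_H>\frac\pi2$ there. At $\vartheta=\frac\pi2$ we have $\dot\vartheta=r^2(q^2r^2-1)/(q^2\Delta_r)>0$, so this value can only be crossed upwards. Therefore $\vartheta_\infty<\frac\pi2<\vartheta_H$ for all $r>r_+$, and $\Theta>0$.

Suppose next that $q$ is small. We have $\ep-NE_0=-E_0^2$, $\lambda<E_0$ and $(r^2+a^2)^2\le\Delta_r+2mr^{3-d}$. At $\Pi=E_0$, equation (\ref{Pi}) therefore gives
\begin{equation}
\dot\Pi\le\frac{r^2}{\Delta_r}\Big[\frac{2mE_0^2}{r_+^{d-1}}-\frac{(E_0-\lambda)^2}{q^2}\Big]\,.
\end{equation}
For all sufficiently small $q$ this is negative, uniformly in $\lambda$. The regular solution starts at
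\begin{equation}
\Pi(r_+)=\lambda+\frac{q\lambda(r_+^2+a^2)}{r_+(1-qr_+)}\,,
\end{equation}
which is also below $E_0$ for small $q$. Hence $\vartheta_H<\arctan(E_0-\lambda)$ for all $r$. On the other hand, the expansion of (\ref{Pi}) at infinity shows that the normalizable solution has
\begin{equation}
\Pi=E_0+\frac{(E_0-\lambda)^2/q^2+E_0^2(1+a^2)-2E_0\lambda a^2}{(2+2\delta)\,r^2}+O(r^{-3})\,.
\end{equation}
This exceeds $E_0$ at large $r$, and therefore $\Theta<0$. These are the two signs used for the rotating black hole.

For the static black hole with $\sigma<\ep r_+^2$, we set $a=0$ and move along the curve $\lambda=(\ep-\sigma q^2)/N$, on which $C=\sigma$. For $0<q\le1/r_+$, this $\lambda$ stays between the positive number $(\ep-\sigma/r_+^2)/N$ and $\ep/N<E_0$. The function $\Theta$ changes sign along the curve, and so there is a tachyon with $0<q<1/r_+$.

\section{Separation in the Kerr-AdS background}

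Here we derive (\ref{Jid}), following the method of \cite{fkks,kfk}. Replace the sphere $S^{d-2}$ in (\ref{kerr}) by $S^d$, keeping all the functions unchanged. On this auxiliary space, which need not be Einstein, $J(A)_b$ is the ordinary Maxwell operator $\nabla^aF_{ab}$. The two-form $k=r\,dr\wedge e^0-y\,dy\wedge e^1$ satisfies
\begin{equation}
\nabla_ak_{bc}=g_{ac}\xi_b-g_{ab}\xi_c\,,\qquad\xi=\partial_t\,.\label{cky}
\end{equation}
On the four-dimensional base this is the equation of the principal tensor, which holds for arbitrary $\Delta_r(r)$ and $\Delta_y(y)$ \cite{review}. Along the sphere it reduces to $k_{ab}\nabla^b\log(ry)=\xi_a$, which is immediate. The symmetric part of the Ricci identity for $[\nabla^a,\nabla_b]k_{ac}$ shows that $k$ commutes with the Ricci tensor, since $\xi$ is Killing.

Write $(kA)_a=k_{ab}A^b$ and $Z=e^{st}\chi S$. For the field (\ref{rotansatz}),
\begin{equation}
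kA=e^{st}\Big[-rS\Big(\frac H{\Delta_r}dr+\frac X{\rho^2}e^0\Big)+y\chi\Big(\frac U{\Delta_y}dy+\frac Y{\rho^2}e^1\Big)\Big]\,.
\end{equation}
The first two equations in each of (\ref{radial}) and (\ref{angular}) thus say that $A+q\,kA=dZ$. The last two give $\nabla\cdot A=0$, so that $J(A)=(\Box-{\rm Ric})A$. It follows from (\ref{cky}) and $\nabla\cdot A=0$ that $\Box(kA)=k\,\Box A-2\,d(\xi\cdot A)$. Applying $\Box-{\rm Ric}$ to $A+q\,kA=dZ$, we obtain
\begin{equation}
(1+qk)\,J(A)=d\big(\Box Z+2q\,\xi\cdot A\big)\,.\label{key}
\end{equation}
To evaluate the right-hand side, note that (\ref{radial}) and (\ref{angular}) imply
\begin{equation}
H'=\frac{K_rX}{\Delta_r}+(2s+qC)r\chi-(d-1)qX\,,\qquad
U'=\frac{K_yY}{\Delta_y}-(2s+qC)yS-(d-1)qY\,,
\end{equation}
and hence
\begin{equation}
\begin{aligned}
r^{-d}(r^d\Delta_r\chi')'-\frac{K_r^2}{\Delta_r}\chi+2qH&=\big[C-(d-1)qK_r-(2sq+Cq^2)r^2\big]\chi\,,\\
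y^{-d}(y^d\Delta_yS')'+\frac{K_y^2}{\Delta_y}S-2qU&=\big[-C+(d-1)qK_y-(2sq+Cq^2)y^2\big]S\,.
\end{aligned}
\end{equation}
We multiply the first equation by $S$ and the second by $\chi$, and add them. Since $\rho^2\,\xi\cdot A=e^{st}(SH-\chi U)$ and $K_r-K_y=s\rho^2$, the result is
\begin{equation}
\Box Z+2q\,\xi\cdot A=-(Cq^2+Nsq)\,Z\,.
\end{equation}
By (\ref{key}), the matrix $1+qk$ therefore annihilates $J(A)+(Cq^2+Nsq)A$. Its determinant is $(1-q^2r^2)(1+q^2y^2)$, which vanishes at no more than one radius. Equation (\ref{Jid}) follows everywhere by continuity.

\end{document}
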